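\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Haar}{\mathrm{H}}
\newcommand{\sg}[1]{\langle #1 \rangle}

\begin{document}
\title{A short proof of the existence of\\ non-Cayley Haar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng, Kov\'acs, Wang and Yang proved that $D_6$, $D_8$, $D_{10}$, $Q_8$ and $Q_8\times\Z_2$ are the only finite non-abelian groups whose Haar graphs are all Cayley graphs. We give a short proof that needs no computer. Two constructions show that if a group of order greater than $10$ has only vertex-transitive Haar graphs, then each of its subgroups is normal. Dedekind's theorem and a third construction then finish the classification. We also verify by hand that the five groups have the stated property.
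\end{abstract}

\section{Introduction}

Groups and graphs are assumed to be finite throughout, and graphs are simple and undirected. A graph is a {\em Cayley graph} if some group of its automorphisms is regular on the vertices. Given a group $H$ and a subset $S\subseteq H$, the {\em Haar graph} $\Haar(H,S)$ has as its vertices the elements of two copies $H_0=\{h_0 : h\in H\}$ and $H_1=\{h_1 : h\in H\}$ of $H$, and as its edges the pairs $\{h_0,(sh)_1\}$ with $s\in S$ and $h\in H$. It need not be connected. We write $\Z_n$ for the cyclic group of order $n$, $D_{2n}$ for the dihedral group of order $2n$, and $Q_8$ for the quaternion group.

Haar graphs were introduced by Hladnik, Maru\v si\v c and Pisanski~\cite{HMP}. Over an abelian group they are always Cayley graphs, and this led Est\'elyi and Pisanski to the following question.

\begin{prob}[{\cite[Problem~1]{EP}}]\label{prob}
Which non-abelian groups have only Cayley graphs among their Haar graphs?
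\end{prob}

The dihedral groups were dealt with in~\cite{EP}, and the minimal non-abelian groups by Feng, Kov\'acs and Yang~\cite{FKY}. The full answer is due to Feng, Kov\'acs, Wang and Yang~\cite{FKWY}, whose Theorem~1.4 is the implication (i)$\Rightarrow$(iii) below. We include condition~(ii) because it is all that the argument uses. It is also implicit in~\cite{FKWY}, where none of the non-Cayley examples is vertex-transitive.

\begin{thm}\label{main}
For a non-abelian group $H$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item Every Haar graph of $H$ is a Cayley graph.
\item Every Haar graph of $H$ is vertex-transitive.
\item $H$ is isomorphic to $D_6$, $D_8$, $D_{10}$, $Q_8$ or $Q_8\times\Z_2$.
\end{enumerate}
\end{thm}

We know of two earlier proofs. The one in~\cite{FKWY} builds on~\cite{EP,FKY}, and so on the structure of minimal non-abelian groups. It determines the automorphism groups of two further families of Haar graphs and analyses a minimal counterexample, using the lists of groups of orders $16$ and $32$ and a number of {\sc Magma} computations. Morris and Spiga~\cite[Corollary~1.2]{MS} deduce the result from a stronger one, their classification of the groups $H$ that have a Haar graph with automorphism group exactly $H$. That work uses the classification of finite simple groups, as well as {\sc Magma}.

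The aim of this paper is a simpler proof. We never determine the automorphism group of a graph, and there is no induction. Instead we choose $S$ so that the vertices $1_0$ and $1_1$ can be told apart by looking at common neighbours. A non-normal subgroup of order at least $3$ always provides such a set, and so does a non-central involution when $|H|>10$. Only the groups with all subgroups normal are left, and one more construction handles them. Apart from first facts about groups, the only result we quote is Dedekind's description of these last groups.

Several ingredients have precedents. Distinguishing the two sides of a bipartite graph by means of vertices with equal neighbourhoods is familiar from Folkman's graphs~\cite{F}, and the link between such vertices and the left and right stabilizers of $S$ appears in~\cite[Lemma~3.2]{FKY}. Morris and Spiga~\cite[Section~3]{MS} recognize the cosets of a subgroup by counting common neighbours, as we do. Sets made of a normal subgroup and one more element occur in~\cite[Proposition~4]{EP}. The dihedral examples found by computer in~\cite[Remark~1]{EP} are unions of three cosets of a subgroup of order $2$, like the sets in our Lemma~\ref{involution}. The count in that lemma is the usual way of finding a subset with small stabilizer; compare~\cite{CNS}. Hamiltonian groups also arise from a different comparison of left and right, that of $|SS^{-1}|$ with $|S^{-1}S|$, in~\cite{HKLM}. Finally, Lemma~\ref{swap} is a small extension of the argument of~\cite[Theorem~2 and Lemma~9]{EP}.

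Section~2 fixes notation and records a test for vertex-transitivity. The three constructions are in Section~3. In Section~4 we treat the five exceptional groups and deduce Theorem~\ref{main}.

\section{Preliminaries}

Let $\G=\Haar(H,S)$. For $X\subseteq H$ and $i\in\{0,1\}$, put $X_i=\{x_i : x\in X\}$. The neighbourhood of a vertex $v$ is denoted by $\G(v)$, so that
$$
\G(h_0)=(Sh)_1,\qquad \G(h_1)=(S^{-1}h)_0 .
$$
The maps $R(g):h_i\mapsto (hg)_i$, for $g\in H$, form a subgroup $R(H)$ of $\Aut(\G)$ with orbits $H_0$ and $H_1$. If $K\leq H$, a {\em $K$-block} is a set of vertices of the form $(Kg)_i$ with $g\in H$ and $i\in\{0,1\}$. For an integer $t\geq1$, define
$$
U_t=\{h\in H : |S\cap Sh|\geq t\},\qquad W_t=\{h\in H : |S\cap hS|\geq t\}.
$$

\begin{lem}\label{test}
Suppose that $\G=\Haar(H,S)$ is vertex-transitive, and let $t\geq 1$.
\begin{enumerate}[\rm (i)]
\item $|U_t|=|W_t|$.
\item If $K\leq H$ and $U_t=K\subseteq W_t$, then $\Aut(\G)$ permutes the $K$-blocks.
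\end{enumerate}
\end{lem}

\begin{proof}
For a vertex $v$, let $C(v)$ be the set of all vertices $u$, possibly equal to $v$, with $|\G(u)\cap\G(v)|\geq t$. These lie on the same side as $v$. The vertices $g_0$ and $(hg)_0$ have $|S\cap Sh|$ common neighbours, while $g_1$ and $(hg)_1$ have $|S^{-1}\cap S^{-1}h|=|S\cap hS|$. Hence
$$
C(g_0)=(U_tg)_0,\qquad C(g_1)=(W_tg)_1 .
$$
Every automorphism $\varphi$ of $\G$ maps $C(v)$ onto $C(v^\varphi)$, which gives~(i). In~(ii) it follows that $W_t=K$, so the sets $C(v)$ are exactly the $K$-blocks.
\end{proof}

The next statement is part of the classical theorem of Dedekind; see~\cite[5.3.7]{R}.

\begin{prop}\label{dedekind}
A non-abelian group in which every subgroup is normal is isomorphic to $Q_8\times B$ for some abelian group $B$.
\end{prop}

\section{Haar graphs that are not vertex-transitive}

The first two constructions start from a subgroup that is not normal.

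\begin{lem}\label{nonnormal}
Let $K$ be a non-normal subgroup of $H$ with $|K|\geq3$. Choose $g\in H$ and $x\in K$ with $gxg^{-1}\notin K$, and let $S=K\cup\{g,gx\}$. Then $\Haar(H,S)$ is not vertex-transitive.
\end{lem}

\begin{proof}
Put $T=\{g,gx\}$. The right cosets $K$, $Kg$ and $Kgx$ are distinct, so $T$ meets each right coset of $K$ at most once.

If $h\in K$, then both $S\cap Sh$ and $S\cap hS$ contain $K$. If $h\notin K$, then $K\cap Kh=\emptyset$ and $T\cap Th\subseteq gK\cap gKh=\emptyset$, so
$$
|S\cap Sh|\leq |T\cap Kh|+|Th\cap K|=|T\cap Kh|+|T\cap Kh^{-1}|\leq 2 .
$$
Thus $U_3=K\subseteq W_3$. If the graph were vertex-transitive, then by Lemma~\ref{test}(ii) all neighbourhoods would meet the same number of $K$-blocks. But the neighbourhood $S_1$ of $1_0$ meets three of them, whereas the neighbourhood $(S^{-1})_0$ of $1_1$ meets only two, since $S^{-1}\subseteq K\cup Kg^{-1}$.
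\end{proof}

\begin{lem}\label{involution}
Let $|H|>10$, and let $x\in H$ be a non-central involution. Then there is a union $S$ of three left cosets of $\sg{x}$ such that $\Haar(H,S)$ is not vertex-transitive.
\end{lem}

\begin{proof}
Let $H$ act by left multiplication on the set $\Omega$ of left cosets of $\sg{x}$, and put $n=|\Omega|\geq 6$. The stabilizer of the point $g\sg{x}$ is $\sg{gxg^{-1}}$, so each point is fixed by exactly one conjugate of $x$. All these conjugates fix the same number $f\geq1$ of points. Hence there are $n/f$ of them, and $f<n$ because $x$ is not central.

A $3$-subset of $\Omega$ that is invariant under an involution consists either of three fixed points, or of one fixed point and one $2$-cycle. So the number of $3$-subsets invariant under some conjugate of $x$ is at most
$$
\frac nf\left[\binom f3+f\cdot\frac{n-f}{2}\right]
=\binom n3-\frac n6\,(n-f)(n+f-6)<\binom n3 .
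$$
Choose a $3$-subset $\Delta$ that is invariant under no conjugate of $x$, and let $S$ be the union of its three cosets. Then $|S|=6$.

The subgroup $U_6=\{h : Sh=S\}$ contains $x$, so its order is even. The subgroup $W_6=\{h : hS=S\}$ is the setwise stabilizer of $\Delta$. An involution in $W_6$ would fix one of the three points of $\Delta$, and so would be a conjugate of $x$, against the choice of $\Delta$. Therefore $|W_6|$ is odd, and Lemma~\ref{test}(i) applies.
\end{proof}

The third construction covers the groups of Proposition~\ref{dedekind} other than $Q_8$ and $Q_8\times\Z_2$.

\begin{lem}\label{hamiltonian}
Let $H=Q_8\times B$, where $Q_8=\sg{a,b}$ and $B$ is abelian of order at least $3$. Take $c\in B$ with $c\neq 1$, and put
$$
K=\sg{a}\times B,\qquad
X=\begin{cases}\{1,ac\} & \text{if } |B|=3,\\ \{1,a,c\} & \text{if } |B|\geq4,\end{cases}
\qquad S=(K\setminus X)\cup bX .
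$$
Then $\G=\Haar(H,S)$ is not vertex-transitive.
\end{lem}

\begin{proof}
Suppose that $\G$ is vertex-transitive. Put $m=|X|$. The subgroup $K$ has index $2$ in $H$, and $|K|=4|B|>4m$. If $h\in K$, then both $S\cap Sh$ and $S\cap hS$ have at least $|K|-2m>2m$ elements. If $h\notin K$, then $K\cap Kh=\emptyset$, so $S\cap Sh\subseteq bX\cup bXh$ has at most $2m$ elements. Thus $U_{2m+1}=K\subseteq W_{2m+1}$, and $\Aut(\G)$ permutes the $K$-blocks by Lemma~\ref{test}(ii).

Every vertex $v$ has $|K|-m$ neighbours in one $K$-block, and its other $m$ neighbours lie in a second $K$-block. Let $M(v)$ be the set of non-neighbours of $v$ in the first block, and $N(v)$ the set of neighbours of $v$ in the second. As $|K|-m>m$, every automorphism $\varphi$ maps $M(v)$ onto $M(v^\varphi)$ and $N(v)$ onto $N(v^\varphi)$. Explicitly,
\begin{align*}
M(h_0)&=(Xh)_1, & N(h_0)&=(bXh)_1,\\
M(h_1)&=(X^{-1}h)_0, & N(h_1)&=(X^{-1}b^{-1}h)_0 .
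\end{align*}
In particular $M(1_1)=N(b_1)$. Applying an automorphism that takes $1_1$ to $1_0$, we find a vertex $v$ with $M(1_0)=N(v)$. Necessarily $v=h_0$ for some $h\in H$, and then $X=bXh$. So $X'=bXb^{-1}$ is a right translate of $X$. Since $1\in X'$, this means that $X'=Xx^{-1}$ for some $x\in X$.

If $|B|=3$, then $X'=\{1,a^{-1}c\}$, while the sets $Xx^{-1}$ are $\{1,ac\}$ and $\{1,a^{-1}c^{-1}\}$. If $|B|\geq4$, then $X'=\{1,a^{-1},c\}$, while the sets $Xx^{-1}$ are $\{1,a,c\}$, $\{1,a^{-1},a^{-1}c\}$ and $\{1,c^{-1},ac^{-1}\}$. In neither case is $X'$ on the list, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We begin with two lemmas on the exceptional groups. They are needed only for the implication (iii)$\Rightarrow$(i).

\begin{lem}\label{swap}
Let $A$ be an abelian subgroup of index $2$ in $H$, and let $b\in H\setminus A$ invert every element of $A$ by conjugation. Let $S\subseteq H$ and $u\in H$, and put $X=u^{-1}S\cap A$. If $X^{-1}=yX$ for some $y\in A$, then $\Haar(H,S)$ is a Cayley graph.
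\end{lem}

\begin{proof}
Renaming each vertex $h_1$ as $(u^{-1}h)_1$, we may assume that $u=1$. Write $S=X\cup Yb$ with $Y\subseteq A$. The element $z=b^2\in A$ is both centralized and inverted by $b$, so $z^2=1$. Every element of $Ab$ inverts $A$ and has square $z$. Hence $S^{-1}=yX\cup Yzb$, and there is an automorphism $\alpha$ of $H$ that fixes $A$ pointwise and maps $b$ to $y^{-1}zb$. It satisfies
$$
yS^\alpha=S^{-1},\qquad y^\alpha=y,\qquad h^{\alpha^2}=y^{-1}hy\quad (h\in H),
$$
the last because $b^{\alpha^2}=y^{-2}b=y^{-1}by$.

Define a permutation $\delta$ of the vertices by $h_0\mapsto (h^\alpha)_1$ and $h_1\mapsto (yh^\alpha)_0$. It takes the edge $\{h_0,(sh)_1\}$ to $\{(h^\alpha)_1,(ys^\alpha h^\alpha)_0\}$, which is an edge since $ys^\alpha\in S^{-1}$. Moreover, $\delta^{-1}R(g)\delta=R(g^\alpha)$ for all $g\in H$, and $\delta^2=R(y)$. So $\sg{R(H),\delta}$ is a transitive group of automorphisms of order $2|H|$, and is therefore regular.
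\end{proof}

\begin{lem}\label{five}
If $H$ is $D_6$, $D_8$, $D_{10}$, $Q_8$ or $Q_8\times\Z_2$, then $\Haar(H,S)$ is a Cayley graph for every $S\subseteq H$.
\end{lem}

\begin{proof}
In the first four groups, take for $A$ a cyclic subgroup of index $2$, and let $X=S\cap A$. As $|A|\leq5$, one of $X$ and $A\setminus X$ is empty or has the form $\{x,x'\}$, possibly with $x=x'$. Now $\{x,x'\}^{-1}=(xx')^{-1}\{x,x'\}$, and the equation $X^{-1}=yX$ passes to complements in $A$. So Lemma~\ref{swap} applies.

Let $H=Q_8\times\sg{c}$ with $c$ of order $2$, and let $z$ be the involution of $Q_8$. The centre of $H$ is $Z=\sg{z,c}\cong\Z_2^2$. Fix a set of four coset representatives of $Z$, and for each representative $u$ put $Y_u=u^{-1}S\cap Z$. Given distinct representatives $u$ and $v$, let $a=u^{-1}v$. Then $a^2=z$, and $A=Z\cup aZ$ is an abelian subgroup of index $2$ that is inverted by every element outside it. For $X=u^{-1}S\cap A$ we have
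$$
X=Y_u\cup aY_v,\qquad X^{-1}=Y_u\cup azY_v .
$$
By Lemma~\ref{swap}, it is enough to choose $u$, $v$ and $y\in A$ with $X^{-1}=yX$.

If $zY_v=Y_v$ for some $v$, take any $u\neq v$ and $y=1$. If $Y_v=wY_u$ for some $u\neq v$ and $w\in Z$, then $X=\{1,aw\}Y_u$, and we take $y=(aw)^{-1}$. Suppose that neither happens. Up to translation, $Z$ has just four subsets that are not invariant under $z$: a $1$-subset, a $3$-subset, $\sg{c}$ and $\sg{zc}$. All four must then occur, so we can choose $u$ and $v$ such that $Y_u$ is a coset of $\sg{c}$ and $Y_v$ is a coset of $\sg{zc}$. Now $cY_u=Y_u$ and $cY_v=zY_v$, and we take $y=c$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Cayley graphs are vertex-transitive, so (i) implies~(ii). By Lemma~\ref{five}, (iii) implies~(i).

Assume~(ii). The non-abelian groups of order at most $10$ are $D_6$, $D_8$, $Q_8$ and $D_{10}$, so we may suppose that $|H|>10$. The subgroups of $H$ of order $2$ are normal by Lemma~\ref{involution}, and those of larger order are normal by Lemma~\ref{nonnormal}. By Proposition~\ref{dedekind}, $H\cong Q_8\times B$ with $B$ abelian, and Lemma~\ref{hamiltonian} gives $|B|\leq2$. Hence $H\cong Q_8\times\Z_2$, and (iii) holds.
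\end{proof}

\end{document}
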